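\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sX}{\mathcal X}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sA}{\mathcal A}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ol}{\overline}
\newcommand{\vp}{\varphi}
\newcommand{\Gam}{\Gamma}
\newcommand{\Cpc}{\operatorname{Cap}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{A direct proof of the stability of the\\ elliptic Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

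\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barlow and Murugan that the elliptic
Harnack inequality survives bounded perturbations of a strongly local
Dirichlet form on a length space. The proof runs De Giorgi's iteration with
respect to the energy measure of one cutoff function. It uses no doubling
property, time change, quasisymmetry, Green function or heat kernel.
\end{abstract}

\section{Introduction}\label{sec:intro}

Moser \cite{Mo} proved that the elliptic Harnack inequality (EHI) for the
Laplacian on $\bR^d$ persists when the Laplacian is replaced by a uniformly
elliptic operator in divergence form. His method, like that of De Giorgi
\cite{DG}, rests on volume doubling and on Sobolev and Poincar\'e inequalities.
On a manifold these hypotheses characterize the parabolic Harnack inequality
\cite{Gr,SC}. The EHI is strictly weaker, and Delmotte \cite{De} showed that it
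can hold without volume doubling. Its stability therefore needed a different
argument.

Bass \cite{Bas} obtained stability under volume doubling and further conditions
on capacities. Barlow and Murugan \cite{BM} then proved it for length spaces
satisfying two hypotheses of local regularity. They derive metric doubling from
estimates on Green functions, and construct a doubling measure adapted to
capacities by modifying the mass transfer scheme of Vol'berg and Konyagin.
After a time change and a quasisymmetric change of metric, they apply both
directions of the characterization of heat kernel bounds in \cite{GHL}. Barlow,
Chen and Murugan \cite{BCM} carried out the same program without the local
hypotheses, and for more general metrics. Recently Anttila \cite{An} and
Eriksson-Bique \cite{EB} simplified the characterization of heat kernel bounds.
Their theorems start from a doubling measure, so they do not remove the need to
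construct one.

In this paper we show that none of these constructions is needed. We work in
the setting of \cite{BM}. Thus $(\sX,d)$ is an unbounded, complete, locally
compact, separable length space, $m$ is a Radon measure with full support, and
$(\sE,\sF)$ is a strongly local regular Dirichlet form on $L^2(\sX,m)$. We refer
to $(\sX,d,m,\sE,\sF)$ as an \emph{MMD space}. For an open ball $B=B(x,r)$ we put
$\lambda B=B(x,\lambda r)$. Harmonic functions are defined in
Section~\ref{sec:mmd}.

\begin{definition}
An MMD space satisfies the \emph{EHI} if there are $A,C_H>1$ such that, for every
ball $B$ and every non-negative function $h$ harmonic in $AB$,
\[
 \esssup_B h\le C_H\essinf_B h .
\]
\end{definition}

\begin{theorem}\label{T:main}
Let $(\sX,d,m,\sE,\sF)$ be an MMD space which satisfies the EHI. Let $(\sE',\sF)$
be a strongly local Dirichlet form on $L^2(\sX,m')$, and suppose that for some
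$K\ge1$ we have $K^{-1}m\le m'\le Km$ and
\[
 K^{-1}\sE(f,f)\le \sE'(f,f)\le K\sE(f,f)\quad\text{for all } f\in\sF .
\]
Then $(\sX,d,m',\sE',\sF)$ satisfies the EHI, with constants depending only on
$A$, $C_H$ and $K$.
\end{theorem}

\begin{remark}
This is the main theorem of \cite{BM} (Theorem 1.3 there), with its hypotheses
on Green functions and bounded geometry omitted. That these can be omitted was
first shown in \cite{BCM}, so it is the proof that is new. We do not treat the
further results of \cite{BM} on rough isometries, or the bounded and
non-geodesic spaces allowed in \cite{BCM}.
\end{remark}

The idea is to measure sets by the energy measure $\mu$ of a cutoff function
$\vp$, chosen separately for each ball. If a supersolution is compared with the
barriers $\vp-t$, then $\mu$ is the only measure that appears. To run De Giorgi's
iteration it is therefore enough to have a Sobolev--Poincar\'e inequality for
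$\mu$ at the scale of that ball. Such an inequality is clearly stable. To derive
it from the EHI, we take $\vp$ to be a truncation of a H\"older continuous
equilibrium potential, and cut the space into thin strips along the level sets
of the potential. A function of small energy is close in $\mu$-measure to its
harmonic replacement in the strips, and the EHI controls that replacement
pointwise.

Several ingredients have earlier sources. H\"older continuous cutoff functions
with controlled energy measures were introduced into stability theory by Barlow
and Bass \cite{BB}. The work closest to ours is \cite{An,EB}, where the cutoff
Sobolev inequality is treated as a Poincar\'e inequality for the energy measure
of the cutoff function. In \cite{EB} this function may be an equilibrium
potential, and its energy measure is estimated by a variational comparison, as
it is here. Both papers assume a doubling measure and a Poincar\'e inequality
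for it. The symmetry argument in Lemma~\ref{L:G} is that of Barlow
\cite[Theorem~2]{B}, which is also the starting point of \cite{BM}.
Lemma~\ref{L:holder} is a standard type of boundary estimate; compare
\cite[Section 5.2]{MS}. Section~\ref{sec:stab} uses classical devices: Moser's
logarithmic estimate, the iteration of De Giorgi and Stampacchia \cite{DG,St},
and the Krylov--Safonov passage from a growth lemma to a Harnack inequality, as
in \cite{DT}. To our knowledge the strip argument of Section~\ref{sec:sob}, and
the resulting characterization of the EHI, are new.

The paper is arranged as follows. Section~\ref{sec:mmd} lists the general facts
about Dirichlet forms that we quote, and proves a comparison lemma.
Section~\ref{sec:con} draws three consequences from the EHI, and
Section~\ref{sec:sob} combines them to obtain the Sobolev--Poincar\'e inequality.
Section~\ref{sec:stab} proves the converse, which gives a stable characterization
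of the EHI (Theorem~\ref{T:char}) and hence Theorem~\ref{T:main}.

The letters $c,C$ denote positive constants which depend only on the constants
in the hypotheses, and whose values may vary. We write $a\asymp b$ if
$ca\le b\le Ca$. All our conditions are unchanged when $d$ is multiplied by a
constant, so we may normalize the radius of any given ball.

\section{Energy measures and harmonic functions}\label{sec:mmd}

By the Hopf--Rinow theorem \cite[Section 2.5]{BBI}, the closed balls
$\ol B(x,r)$ are compact and any two points are joined by a geodesic. We write
$\sE(f)=\sE(f,f)$. Besides the elementary properties of truncations and products
in \cite[Theorem 1.4.2]{FOT}, we use the following standard facts.

\begin{itemize}
\item[(D1)] Each $f\in\sF$ has a quasi-continuous version, which we always use.
An inequality between such versions which holds a.e.\ on an open set holds
quasi-everywhere (q.e.) on it. For open $U$, the closure $\sF_U$ of
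$\sF\cap C_c(U)$ in $\sF$ consists of the $f\in\sF$ which vanish q.e.\ off $U$.
For compact $L\subset U$ there is a \emph{cutoff function}
$\chi\in\sF\cap C_c(U)$, with $0\le\chi\le1$ and $\chi=1$ on $L$. See
\cite[Sections 1.4, 2.1 and 4.4]{FOT}.

\item[(D2)] The energy measures $\Gam(f,g)$ are symmetric and bilinear in
$f,g\in\sF$, and do not charge sets of zero capacity. We normalize them by
$\Gam(f,g)(\sX)=\sE(f,g)$. The measure $\Gam(f)=\Gam(f,f)$ is non-negative, and
$\Gam(f)(\{f=t\})=0$ for bounded $f$ and every $t\in\bR$. See
\cite[Section 3.2]{FOT} and \cite[Theorem 4.3.8]{CF}.

\item[(D3)] If $\sE,\sE'$ are as in Theorem~\ref{T:main}, then their energy
measures satisfy $K^{-1}\Gam(f)\le\Gam'(f)\le K\Gam(f)$ for all $f\in\sF$. See
\cite[Proposition 1.5.5(b)]{LJ}.
\end{itemize}

Pointwise relations and inclusions of sets are understood q.e., and $\sup$,
$\inf$ and $\osc=\sup-\inf$ over open sets are essential ones. If a function has
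a continuous version on an open set, we use that version there.

Extend $\sE$ and $\Gam$ to $\sF+\bR$ by giving constants zero energy, and let
$\sA$ be the set of bounded functions in $\sF+\bR$. It is an algebra, and is closed
under composition with Lipschitz functions. If $f\in\sA$ vanishes off a bounded
open set $U$, then multiplying by a cutoff function for $\ol U$ shows that
$f\in\sF_U$. By (D2) and the Cauchy--Schwarz inequality, for $f,g\in\sA$ and a
Borel set $E$,
\begin{equation}\label{e:loc}
 \Gam(f,\cdot)=\Gam(g,\cdot)\ \text{ on $E$, \ if $f-g$ takes finitely many
 values on $E$.}
\end{equation}
In particular $d\Gam(F(f))=F'(f)^2\,d\Gam(f)$ when $F$ is continuous and piecewise
linear.

A function $h$ is \emph{harmonic} in an open set $U$ if, on each open set with
compact closure in $U$, it agrees with a member of $\sF$, and $\sE(h,w)=0$ for all
$w\in\sF\cap C_c(U)$. For $h\in\sF+\bR$ this means that $\sE(h,w)=0$ for all
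$w\in\sF_U$. We call $u\in\sA$ \emph{superharmonic} in $U$ if $\sE(u,w)\ge0$
whenever $0\le w\in\sF_U$. By \eqref{e:loc} this depends only on the values of $u$
in $U$.

\begin{lemma}[Comparison]\label{L:comp}
Let $u\in\sA$ be superharmonic in a bounded open set $U$, and let $v\in\sA$ satisfy
$v\le u$ off $U$. Then, with $E=\{v>u\}$,
\[
 \Gam(u)(E)+\sE\big((v-u)_+\big)\le\Gam(v)(E).
\]
\end{lemma}

\begin{proof}
The function $w=(v-u)_+$ lies in $\sF_U$, vanishes off $E$, and satisfies $v=u+w$ on
$E$. By \eqref{e:loc}, $\Gam(v)(E)=\Gam(u)(E)+2\sE(u,w)+\sE(w)$. The middle term is
non-negative.
\end{proof}

Let $f\in\sA$ take values in $[0,M]$, and let $U$ be bounded and open. Minimize
$\sE(f+w)$ over $w\in\sF_U$. By truncation we may restrict to $0\le f+w\le M$, and
then a minimizing sequence is bounded in the Hilbert space $\sF_U$. A weak limit
gives a minimizer $h=f+w$, which is harmonic in $U$ and takes values in $[0,M]$. We
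call $h$ a \emph{harmonic replacement} of $f$ in $U$. Since $\sE(h,f-h)=0$,
\begin{equation}\label{e:pyth}
 \Gam(h)(D)+\sE(f-h)=\Gam(f)(D)\quad\text{for open } D\supset U .
\end{equation}

Let $L$ be a compact subset of a bounded open set $D$. By the \emph{equilibrium
potential} of $L$ in $D$ we mean a harmonic replacement $e$, in $D\setminus L$, of a
cutoff function for $L\subset D$. Truncation to $[0,1]$ shows that
\[
 \sE(e)=\Cpc_D(L):=\min\{\sE(f): f\in\sF,\ f\ge1\text{ on }L,\ f\le0\text{ off }D\}.
\]
Taking $f=e+tw$ and letting $t\downarrow0$ gives
\begin{equation}\label{e:var}
 \sE(e,w)\ge0\quad\text{if $w\in\sF$, \ $w\ge0$ on $L$, \ $w\le0$ off $D$.}
\end{equation}
So $e$ is superharmonic in $D$, and $1-e$ is superharmonic in $\sX\setminus L$.

We shall meet the following properties twice, first as consequences of the EHI
and then as a means of proving it. In (O) and (G) the constants $\Lambda\ge1$ and
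$c\in(0,1)$ do not depend on the ball $B$.
\begin{itemize}
\item[(N)] If $w\in\sF$ vanishes outside a ball and $\sE(w)=0$, then $w=0$.
\item[(O)] If $h\in\sA$ is harmonic in $\Lambda B$, then
$\osc_Bh\le(1-c)\osc_{\Lambda B}h$.
\item[(G)] If $0\le u\in\sA$ is superharmonic in $\Lambda B$ and $u\ge1$ on $B$, then
$u\ge c$ on $2B$.
\end{itemize}
Under (N), closed balls have positive capacity. Iterating (O) gives $\alpha>0$ such
that, if $h\in\sA$ is harmonic in $B(x,s)$ and $r\le s$,
\begin{equation}\label{e:hold}
 \osc_{B(x,r)}h\le C(r/s)^\alpha\osc_{B(x,s)}h .
\end{equation}
In particular $h$ is continuous where it is harmonic. Iterating (G) gives
$\theta>0$ such that, if $0\le u\in\sA$ is superharmonic in $B(x,\Lambda s)$ and
$r\le s$,
\begin{equation}\label{e:grow}
 \inf_{B(x,s)}u\ge c\,(r/s)^\theta\inf_{B(x,r)}u .
\end{equation}

\section{Three consequences of the EHI}\label{sec:con}

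In this section we assume the EHI. Applying it to $h-\inf_{AB}h$ gives (O).
Property (N) also holds. Indeed, if $\sE(w)=0$ then $\sE(|w|)=0$, so $|w|$ is harmonic
in $\sX$. If $w$ vanishes outside a ball, then $\inf_B|w|=0$ for all large $B$, and the
EHI gives $w=0$.

\begin{lemma}\label{L:G}
Property {\rm(G)} holds with $\Lambda=3$.
\end{lemma}

\begin{proof}
Normalize so that $B=B(o,2)$, and put $D=B(o,6)$. For $x\in\ol B(o,1)$ let $e_x$ be the
equilibrium potential of $\ol B(x,\frac14)$ in $D$, and set $g_x=e_x/\sE(e_x)$. We make
two observations.

First, $g_x$ takes comparable values along any path of length at most $3$ in
$\ol B(o,4)\setminus B(x,\frac12)$. This follows by applying the EHI to a chain of
balls, since $g_x$ is harmonic in the $\frac14$-neighbourhood of the path.

Second, let $f\in\sF_D$ satisfy $a\le f\le b$ on $\ol B(y,\frac14)$. Then \eqref{e:var},
applied to $f-ae_y$ and to $be_y-f$, gives
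\begin{equation}\label{e:avg}
 a\le\sE(f,g_y)\le b .
\end{equation}
Together these show that $g_x(y)\asymp\sE(g_x,g_y)\asymp g_y(x)$ for
$x,y\in\ol B(o,1)$ with $d(x,y)\ge1$.

Now let $d(o,y)=d(o,z)=1$. We claim that $g_o(y)\asymp g_o(z)$. Each point of a
geodesic of length at most $1$ is within $\frac12$ of an endpoint. So if $d(y,z)\le1$,
a geodesic from $y$ to $z$ avoids $B(o,\frac12)$, and the claim follows. If $d(y,z)>1$,
a geodesic from $o$ to $z$ avoids $B(y,\frac12)$, and one from $o$ to $y$ avoids
$B(z,\frac12)$. Hence
\[
 g_o(y)\asymp g_y(o)\asymp g_y(z)\asymp g_z(y)\asymp g_z(o)\asymp g_o(z).
\]
Following geodesics towards $o$, we conclude that $cM\le g_o\le M$ on
$W=\ol B(o,4)\setminus B(o,1)$, where $M=\max_Wg_o$.

Let $\chi$ be a cutoff function for $\ol B(o,1)\subset B$. By \eqref{e:avg} we have
$\sE(\chi,g_o)=1$, and by \eqref{e:loc} the measure $\Gam(\chi,g_o)$ is carried by $W$.
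So $g_o$ cannot vanish on $W$, that is, $M>0$.

Finally, let $u$ be as in (G), and put $w=\big((1-\chi)g_o/M-u\big)_+$. This function
vanishes on $B$ and off $D$, and it equals $g_o/M-u$ where it is positive. As $g_o$ is
harmonic in $D\setminus\ol B(o,\frac14)$,
\[
 \sE(w)=\sE(g_o/M-u,w)=-\sE(u,w)\le0 .
\]
By (N), $w=0$. Thus $u\ge g_o/M\ge c$ on $2B\setminus B$.
\end{proof}

\begin{lemma}\label{L:holder}
There is $\gamma>0$ with the following property. For each ball $B$ of radius $1$ there
is $\psi\in\sF$ such that $0\le\psi\le1$, $\psi=1$ on $B$, $\psi=0$ off $3B$, $\psi$ is
harmonic in $\{0<\psi<1\}$, and
\[
 |\psi(x)-\psi(y)|\le Cd(x,y)^\gamma\quad\text{for all }x,y\in\sX .
\]
\end{lemma}

\begin{proof}
Let $L_1=\ol B$ and $L_0=\{x:d(x,\sX\setminus3B)\le1\}$, so that $d(L_0,L_1)\ge1$. Let
$\psi$ be the equilibrium potential of $L_1$ in $\sX\setminus L_0$. We show that for
$x\in\sX$ and $r\le\frac19$,
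\begin{equation}\label{e:oscpsi}
 \osc_{B(x,r/A)}\psi\le(1-c)\osc_{B(x,11r)}\psi .
\end{equation}
If $B(x,r)$ misses $L_0\cup L_1$, this follows from (O).

Suppose that $B(x,r)$ meets $L_1$. Each $L_i$ is a union of closed balls of radius $1$.
Moving along a geodesic towards the centre of such a ball, we find $z$ with
$d(x,z)<2r$ and $B(z,r)\subset L_1$. The ball $B(z,9r)$ misses $L_0$ and lies in
$B(x,11r)$. Put $a=\inf_{B(x,11r)}\psi$. Then $(\psi-a)_+$ is superharmonic in $B(z,9r)$
and equals $1-a$ on $B(z,r)$. By \eqref{e:grow}, $\psi\ge a+c(1-a)$ on
$B(z,3r)\supset B(x,r)$, which gives \eqref{e:oscpsi}. If $B(x,r)$ meets $L_0$, the same
argument applies to $1-\psi$.

Iterating \eqref{e:oscpsi} gives a version of $\psi$ with the stated H\"older bound.
This version equals $i$ at every point of $L_i$, since $L_i$ is the closure of its
interior. So $\{0<\psi<1\}$ is an open set which misses $L_0\cup L_1$, and $\psi$ is
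harmonic in it.
\end{proof}

We shall measure energies near a ball $B$ in units of
\[
 \kappa(B)=\Cpc_{100B}(\ol{25B}).
\]

\begin{lemma}\label{L:two}
Let $B$ have radius $1$, let $x,y\in3B$ and let $0<r\le1$. If $f\in\sA$ satisfies $f\ge1$
on $B(x,r)$ and $f\le0$ on $B(y,r)$, then
\[
 \Gam(f)(25B)\ge c\,r^{4\theta}\kappa(B).
\]
\end{lemma}

\begin{proof}
We may assume that $f\ge0$. Let $e_1$ be the equilibrium potential of $\ol B(x,r/2)$ in
$25B$, and $e_2$ that of $\ol B(y,r/2)$ in $100B$. By \eqref{e:grow} with $\Lambda=3$, there
is $p=cr^\theta$ such that
\[
 e_1\ge p\ \text{ on } B(x,7)\supset B(y,r),\qquad
 e_2\ge p\ \text{ on } B(y,28)\supset\ol{25B}.
\]
Put $w=(e_1-f)_+$. Lemma~\ref{L:comp}, with $u=-e_1$, $v=-f$ and
$U=25B\setminus\ol B(x,r/2)$, gives $\sE(w)\le\Gam(f)(25B)$. Since $w\ge p$ on $B(y,r)$, two
applications of the definition of capacity give
\[
 \kappa(B)\le p^{-2}\sE(e_2)\le p^{-4}\sE(w)\le p^{-4}\,\Gam(f)(25B). \qedhere
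\]
\end{proof}

\section{A Sobolev--Poincar\'e inequality for cutoff functions}\label{sec:sob}

\begin{definition}\label{D:S}
An MMD space satisfies (S) if there are $C_S\ge1$ and $\delta\in(0,1)$ such that the
following holds. For every ball $B$ there is $\vp\in\sF$, with $0\le\vp\le1$, $\vp=1$ on $B$
and $\vp=0$ off $3B$, whose energy measure $\mu=\Gam(\vp)$ satisfies
\begin{align}
 \min\{\mu(f\le0),\,\mu(f\ge1)\}&\le C_S\,a^{1+\delta}\kappa(B), \label{e:S1}\\
 \mu(f\ge1)&\le C_S\,a^{1+\delta}\kappa(B)\quad\text{if $f\le0$ on $\tfrac12B$}, \label{e:S2}
\end{align}
whenever $f\in\sA$, $0<a\le\delta$ and $\Gam(f)(25B)\le a\kappa(B)$.
\end{definition}

In $\bR^d$, with $\vp$ Lipschitz, this is a weak type form of the Sobolev--Poincar\'e
inequality. The point is that the exponent of $a$ is greater than $1$.

\begin{proposition}\label{P:S}
The EHI implies {\rm(S)}.
\end{proposition}

\begin{proof}
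Normalize so that $B=B(o,1)$, and write $\kappa=\kappa(B)>0$. Take $\psi$ from
Lemma~\ref{L:holder}, and set $\vp=(3\psi-1)_+\wedge1$. Then $\mu$ is the restriction of
$9\Gam(\psi)$ to $\{\frac13<\psi<\frac23\}$. Let $\Gam(f)(25B)\le a\kappa$. By truncation we
may assume that $0\le f\le1$. Put $E_i=\{f=i\}$ for $i=0,1$, and let $\eta\in(0,\frac13]$ be
a number to be chosen below.

\smallskip\noindent\emph{Step 1: the strips.} Let
\[
 I=(0,8\eta)+9\eta\bZ,\qquad J=[\eta,7\eta]+9\eta\bZ .
\]
The three sets $\{\psi-\tau\notin J\}$, where $\tau\in\{0,3\eta,6\eta\}$, are disjoint. For
each $i$, at most one of them carries more than half of the $\mu$-measure of $E_i$. So
we can fix $\tau$ for which $G=\{\frac13<\psi<\frac23,\ \psi-\tau\in J\}$ satisfies
\begin{equation}\label{e:half}
 \mu(E_i)\le2\mu(E_i\cap G),\qquad i=0,1 .
\end{equation}
Let $U=\{0<\psi<1,\ \psi-\tau\in I\}$. This is an open subset of $3B\setminus B$ which
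contains $G$. Let $h$ be a harmonic replacement of $f$ in $U$. By \eqref{e:pyth},
\begin{equation}\label{e:hsmall}
 \Gam(h)(25B)+\sE(f-h)\le a\kappa .
\end{equation}

\smallskip\noindent\emph{Step 2: $h$ is close to $f$.} Let $F$ be the continuous
$9\eta$-periodic function which equals $t$ for $t\in[0,8\eta]$ and is linear on
$[8\eta,9\eta]$. Put $u=F(\psi-\tau)$, so that $0\le u\le8\eta$. The function $u-\psi$ takes
finitely many values on $U$. By \eqref{e:loc}, $u$ is harmonic in $U$ and
$\Gam(u)=\Gam(\psi)$ on $U$.

The function $v=40\eta|f-h|$ vanishes off $U$, and exceeds $u$ on the set
$Z=\{|f-h|\ge\frac14\}\subset U$. So Lemma~\ref{L:comp} and \eqref{e:hsmall} give
\begin{equation}\label{e:Z}
 \mu(Z)\le9\,\Gam(u)(Z)\le9\,\sE(v)\le C\eta^2a\kappa .
\end{equation}

\smallskip\noindent\emph{Step 3: $h$ cannot be both large and small on $G$.} By the
H\"older bound for $\psi$, we have $B(x,c\eta^{1/\gamma})\subset U$ for every $x\in G$. As
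$0\le h\le1$, \eqref{e:hold} gives a radius $r=c'\eta^{1/\gamma}\le\frac12$ such that
\begin{equation}\label{e:flat}
 |h-h(x)|\le\tfrac18\ \text{ on }B(x,r),\quad\text{for every }x\in G .
\end{equation}
Suppose that there are $x,y\in3B$ with
\begin{equation}\label{e:both}
 h\ge\tfrac58\ \text{ on }B(x,r),\qquad h\le\tfrac38\ \text{ on }B(y,r).
\end{equation}
Lemma~\ref{L:two}, applied to $4h-\frac32$, and \eqref{e:hsmall} then give
$a\ge c_1\eta^N$, where $N=4\theta/\gamma$ and $c_1>0$ depends only on $A$ and $C_H$. We now
choose $\eta=(2a/c_1)^{1/N}$, which is at most $\frac13$ if $a$ is small enough. With this
choice \eqref{e:both} is impossible.

By \eqref{e:flat}, it follows that either $h<\frac34$ throughout $G$ or $h>\frac14$
throughout $G$. In the first case $E_1\cap G\subset Z$, and in the second
$E_0\cap G\subset Z$. Hence \eqref{e:half} and \eqref{e:Z} give
\[
 \min\{\mu(E_0),\mu(E_1)\}\le Ca^{1+2/N}\kappa .
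\]
If $f=0$ on $\frac12B$, then $h=0$ on $B(o,r)$, because $U$ misses $B$. Taking $y=o$ in
\eqref{e:both} shows that the first case holds, and so
$\mu(E_1)\le Ca^{1+2/N}\kappa$. This proves (S) for a sufficiently small $\delta\le2/N$.
\end{proof}

\section{Characterization and stability of the EHI}\label{sec:stab}

We no longer assume the EHI.

\begin{lemma}[Growth lemma]\label{L:growth}
Assume {\rm(N)} and {\rm(S)}. Let $B$ be a ball, and let $\mu$ be as in
Definition~\ref{D:S}. Let $0\le u\in\sA$ be superharmonic in $100B$, and suppose that
either $u\ge1$ on $\frac12B$ or $\mu(u\ge1)\ge\frac12\mu(\sX)$. Then $u\ge c$ on $B$.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(B)$. Let $f\in\sA$ vanish on $\{u\ge1\}$. In the first case $f=0$ on
$\frac12B$, and in the second $\mu(f\ge1)\le\mu(f\le0)$. So in both cases (S) gives, for
$0<a\le\delta$,
\begin{equation}\label{e:use}
 \Gam(f)(25B)\le a\kappa\quad\Longrightarrow\quad\mu(f\ge1)\le C_Sa^{1+\delta}\kappa .
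\end{equation}
Put $q=4^{-1-1/\delta}$, so that $(4q)^{1+\delta}=q$. Choose $b>0$, and then an integer
$n\ge4/\delta$, such that
\[
 16b\le\delta,\qquad C_S(16b)^{1+\delta}\le bq,\qquad C_S(4/n)^{1+\delta}\le b .
\]

\smallskip\noindent\emph{Step 1: the set where $u$ is very small.} Let $e$ be the
equilibrium potential of $\ol{25B}$ in $100B$. Lemma~\ref{L:comp} with $v=te$ gives
\[
 \Gam(u)\big(25B\cap\{u<t\}\big)\le t^2\kappa,\qquad t>0 .
\]
Define $F(2^{-k})=k/n$ for $k=0,\dots,n$, and let $F$ be linear between these points and
constant beyond them. Then
\[
 \Gam(F(u))(25B)\le\sum_{k=0}^{n-1}\Big(\frac{2^{k+1}}n\Big)^24^{-k}\kappa=\frac{4\kappa}n .
\]
Applying \eqref{e:use} to $F(u)$ gives $\mu(u\le2^{-n})\le b\kappa$.

\smallskip\noindent\emph{Step 2: iteration.} For $k\ge0$ let
\[
 t_k=\tfrac12-2^{-k-1},\qquad w_k=(\vp-t_k-2^nu)_+,\qquad E_k=\{w_k>0\}.
\]
Lemma~\ref{L:comp}, applied to $2^nu$ and $v=\vp-t_k$, gives $\sE(w_k)\le\mu(E_k)$. We claim
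that
\begin{equation}\label{e:ind}
 \mu(E_k)\le bq^k\kappa\quad\text{for all }k\ge0 .
\end{equation}
For $k=0$ this follows from Step 1. Suppose it holds for some $k$. The function
$f=2^{k+2}w_k$ vanishes on $\{u\ge1\}$ and is at least $1$ on $E_{k+1}$. It satisfies
$\sE(f)\le a\kappa$ with $a=16b(4q)^k\le\delta$. So \eqref{e:use} gives
\[
 \mu(E_{k+1})\le C_S(16b)^{1+\delta}q^k\kappa\le bq^{k+1}\kappa,
\]
and \eqref{e:ind} follows.

Let $w=(\vp-\frac12-2^nu)_+$. By Lemma~\ref{L:comp}, $\sE(w)\le\mu(w>0)\le\mu(E_k)$ for
every $k$. Thus $\sE(w)=0$, and $w=0$ by (N). This gives $u\ge2^{-n-1}$ on $B$.
\end{proof}

\begin{proposition}\label{P:EHI}
Properties {\rm(N)} and {\rm(S)} imply the EHI.
\end{proposition}

\begin{proof}
The first case of Lemma~\ref{L:growth}, applied to $2B$, gives (G) with $\Lambda=200$.
For (O), let $h\in\sA$ be harmonic and non-constant in $100B$, normalized so that its
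infimum and supremum there are $0$ and $2$. The second case of Lemma~\ref{L:growth}
applies to $h_+$ or to $(2-h)_+$, so $\osc_Bh\le2-c$. We may therefore use \eqref{e:hold}
and \eqref{e:grow}.

Normalize so that $B=B(o,1)$, and put $U=602B$. Suppose first that $0\le h\in\sA$ is
harmonic in $U$. Let $\ell(y)=2-d(o,y)$, and let $M$ be the maximum on $\ol{2B}$ of the
continuous function $\ell^\theta h$, attained at $x$. Then $\sup_Bh\le M$, and we may
assume that $M>0$. On $B(x,\ell(x)/2)$ we have $\ell\ge\ell(x)/2$, and hence
$h\le2^\theta h(x)$. By \eqref{e:hold} there is a constant $\varepsilon\in(0,\frac12)$ such
that $h\ge h(x)/2$ on $B(x,\varepsilon\ell(x))$. Since $B\subset B(x,3)$ and
$B(x,600)\subset U$, \eqref{e:grow} gives
\begin{equation}\label{e:har}
 \inf_Bh\ge c\,\ell(x)^\theta h(x)=cM\ge c\sup_Bh .
\end{equation}

Now let $h\ge0$ be any harmonic function in $603B$. Choose $0\le f\in\sF$ with $f=h$ on
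$U$. Let $h_n$ be a harmonic replacement of $f\wedge n$ in $U$, and put
$w_n=f\wedge n-h_n\in\sF_U$. As $f$ and $h_n$ are harmonic in $U$, we have
$\sE(w_n)=\sE(f\wedge n-f,w_n)$. Therefore
\[
 \sE(w_n)\le\sE(f\wedge n-f)\to0 .
\]
The functions $|w_n|\wedge1$ are thus bounded in $\sF_U$. Every weak limit point has
zero energy, and so vanishes by (N). Hence $\int_U(|w_n|\wedge1)\,dm\to0$, and along a
subsequence $h_n\to h$ a.e.\ on $U$. Each $h_n$ satisfies \eqref{e:har}, and therefore so
does $h$.
\end{proof}

\begin{theorem}\label{T:char}
An MMD space satisfies the EHI if and only if it satisfies {\rm(N)} and {\rm(S)}. The
constants on each side depend only on those on the other.
\end{theorem}

\begin{proof}
The EHI implies (N) by the first paragraph of Section~\ref{sec:con}, and (S) by
Proposition~\ref{P:S}. The converse is Proposition~\ref{P:EHI}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
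By Theorem~\ref{T:char}, $\sE$ satisfies (N) and (S), and it is enough to verify these
for $\sE'$. The two forms define equivalent Hilbert norms on $\sF$. So $\sE'$ is regular,
and it has the same sets of zero capacity and the same quasi-continuous functions as
$\sE$. Property (N) for $\sE'$ is immediate.

For (S), fix a ball $B$ and keep the same function $\vp$. Using primes for quantities
defined by $\sE'$, we have $K^{-1}\kappa(B)\le\kappa'(B)\le K\kappa(B)$, and $\mu'\le K\mu$ by
(D3). Let $0<a\le\delta':=\delta/K^2$ and $\Gam'(f)(25B)\le a\kappa'(B)$. Then (D3) gives
$\Gam(f)(25B)\le K^2a\kappa(B)$. So the left sides of \eqref{e:S1} and \eqref{e:S2}, with
$\mu'$ in place of $\mu$, are at most
\[
 KC_S(K^2a)^{1+\delta}\kappa(B)\le K^6C_S\,a^{1+\delta'}\kappa'(B).
\]
Thus $\sE'$ satisfies (S), and hence the EHI.
\end{proof}

\end{document}
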